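# Feasible interpolation for QBF resolution by projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyersdorff, Chew, Mahajan and Shukla proved that the QBF calculi LQU⁺-Res and IRM-calc have monotone feasible interpolation. We give a short proof in which one circuit and one induction cover both calculi, in both the general and the monotone case. We erase from each line of the refutation the literals that belong to the other half of the formula. What remains is a derivation with weakening, and two fresh variables show that weakening is sound.

## 1. Introduction

Let $p,q,r$ be disjoint sets of variables, and consider a QBF

$$F=\exists p\;\mathcal Qq\;\mathcal Qr.\ A(p,q)\wedge B(p,r).$$

Here $A$ and $B$ are CNFs, and $q$ and $r$ are quantified arbitrarily. A Boolean circuit $G(p)$ is an *interpolant* for $F$ if, for every assignment $a$ to $p$,

$$G(a)=0\ \Rightarrow\ \mathcal Qq.\,A(a,q)\text{ is false},\qquad G(a)=1\ \Rightarrow\ \mathcal Qr.\,B(a,r)\text{ is false}.$$

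**Theorem** (Beyersdorff, Chew, Mahajan and Shukla [3]). *From a refutation $\pi$ of $F$ in LQU⁺-Res or IRM-calc, one can compute in polynomial time an interpolant for $F$ of size polynomial in the size of $\pi$. If $p$ occurs only positively in $A$, this circuit is monotone.*

**Previous work.** For propositional resolution the theorem is due to Krajíček [8], and direct circuit constructions were given by Pudlák [11] and McMillan [10]. Later work on QBF treats interpolation for cutting planes [4], and strategy extraction by interpolation for the weaker calculus ∀Exp+Res [12]. The simplest proof of the full theorem that I know of is still the original one.

That proof adapts Pudlák's argument. For each assignment $a$ it builds two auxiliary proof structures and relates them to $\pi$ by a subsumption order. For IRM-calc, the order is defined through injections between annotated literals, and it has to be restored by extra merging steps after instantiations and resolutions. The induction is carried out once for each calculus. The circuit and the induction are then modified for the monotone case.

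**What is new.** The contribution is the proof. It needs no subsumption order and no separate monotone argument. The line that replaces a line $E$ of $\pi$ is just a projection of $E$, whereas in [3] it is constructed recursively from the derivation of $E$.

The circuit is McMillan's, and projecting clauses is standard in propositional interpolation (see [6]). The usual invariant there says that a projected clause is logically implied. This does not transfer directly to QBF, because merged literals and starred annotations have no evident meaning as formulas. Their known semantics use partial strategies [5, 13]. We replace implication by derivability with a suitable weakening rule, and make two observations:

1. Weakening is sound, because it can be simulated with two fresh existential variables (Lemma 1).
2. Every inference projects to an inference or a weakening (Lemma 2).

Ordinary weakening is known to be harmless in these calculi (see the introduction of [9]). We need a version that also instantiates by stars, and we prove its soundness in full.

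The only outside fact used is that the two calculi are sound, which [3] uses as well. The proof is complete at the end of Section 4. An optional appendix removes even this dependency.

## 2. The calculi

A QBF $\Phi=\Pi.\varphi$ consists of a quantifier prefix $\Pi$ and a set $\varphi$ of non-tautological clauses over the variables of $\Pi$. Not every variable of $\Pi$ has to occur in $\varphi$. "Left" and "right" refer to the order of $\Pi$.

Clauses and proof lines are sets, and $C\vee l$ means $C\cup\{l\}$. Each clause $K\in\varphi$ gives an axiom $\mathrm{ax}(K)$. A refutation is a derivation of the empty line $\Box$.

**LQU⁺-Res** [1]. We write the merged literal $u^*$ as the pair $u,\neg u$. A line is then a set of literals with no complementary pair of existential literals, and $\mathrm{ax}(K)=K$. There are two rules.

- *Reduction.* Delete from $C$ the literals of a universal variable $u$, provided no existential variable of $C$ is right of $u$.
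- *Resolution.* From $C\vee x$ and $D\vee\neg x$ infer $C\cup D$. The pivot variable $x$ may be existential or universal, and occurs in neither $C$ nor $D$. A variable *clashes* if it has a literal $l\in C$ with $\neg l\in D$. Every clashing variable must be universal and right of $x$.

**IRM-calc** [2]. An *annotation* is a partial map from the universal variables to $\{0,1,*\}$. A line is a set of annotated literals $l^\rho$, where $l$ is existential and $\rho$ is defined only on variables left of $l$.

For an annotation $\tau$, the line $\mathrm{inst}(\tau,C)$ is obtained by filling gaps in the annotations of $C$. In each $l^\rho\in C$, set $\rho(u)=\tau(u)$ for every $u\in\mathrm{dom}\,\tau\setminus\mathrm{dom}\,\rho$ that is left of $l$.

The axiom is $\mathrm{ax}(K)=\mathrm{inst}(\tau_K,K_\exists)$. Here $K_\exists$ is the set of existential literals of $K$, and $\tau_K$ is the assignment to the universal variables of $K$ that falsifies their literals. There are three rules.

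- *Instantiation.* From $C$ infer $\mathrm{inst}(\tau,C)$, where $\tau$ is star-free.
- *Merging.* From $C\vee l^\mu\vee l^\nu$ with $\mathrm{dom}\,\mu=\mathrm{dom}\,\nu$ infer $C\vee l^\rho$. Here $\rho$ equals $\mu$ where $\mu$ and $\nu$ agree, and is $*$ where they differ.
- *Resolution.* From $C\vee x^{\tau\cup\xi}$ and $D\vee\neg x^{\tau\cup\sigma}$ infer $\mathrm{inst}(\sigma,C)\cup\mathrm{inst}(\xi,D)$. Here $\tau$ is star-free, and $\tau,\xi,\sigma$ have pairwise disjoint domains.

Both calculi are sound: a QBF that has a refutation is false [1, 2].

## 3. Weakening and projection

Call a line $D$ a *weakening* of a line $C$ if

- $D\supseteq C$, in LQU⁺-Res;
- $D\supseteq\mathrm{inst}(\tau,C)$ for some annotation $\tau$, possibly with stars, in IRM-calc.

Write $\Phi\vdash C$ if $C$ can be derived from $\Phi$ by the rules of the calculus together with weakening.

**Lemma 1.** *If $\Phi\vdash\Box$, then $\Phi$ is false.*

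*Proof.* Let $\Phi=\Pi.\varphi$ and take fresh variables $y,z$. Let $\Phi'$ have the prefix $\exists y\,\exists z\,\Pi$ and the clauses

$$K\vee z\ \ (K\in\varphi),\qquad \neg z\vee y\vee l\ \ (l\text{ a literal over }\Pi),\qquad \neg y\vee z,\qquad \neg z.$$

Setting $y=z=0$ turns $\Phi'$ into $\Phi$. By soundness, it therefore suffices to refute $\Phi'$ without weakening.

Add $z$ to every line of the given derivation. This literal is existential and left of all of $\Pi$, so it receives no annotation and blocks no reduction. It also causes no clash. Hence all axioms and all steps other than weakenings remain valid, and the last line $z$ resolves with $\neg z$ to give $\Box$.

It remains to derive $z\vee D$ from $z\vee C$ when $D$ is a weakening of $C$. Two resolution steps add a literal:

$$z\vee C\ \xrightarrow{\ \text{with }\neg z\vee y\vee l\ }\ y\vee C\vee l\ \xrightarrow{\ \text{with }\neg y\vee z\ }\ z\vee C\vee l.\tag{1}$$

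In LQU⁺-Res, use (1) to add the literals of $D$ one at a time. Since $D$ is a line, any clashing variable is universal, and it is right of $y$ and $z$. So these steps are valid.

In IRM-calc, (1) adds any star-free $l^\rho$, if we first instantiate $\neg z\vee y\vee l$ by $\rho$. Write $\rho_c$ for $\rho$ with every star replaced by $c$. To add a literal $l^\rho$ with stars, add $l^{\rho_0}$ and $l^{\rho_1}$ and merge them. If either of the two was already in the line, add it back. Thus we can add any annotated literal.

Now let $D\supseteq\mathrm{inst}(\tau,C)$. Instantiate $z\vee C$ by $\tau_0$ and add all literals of $D$. Every surplus literal $l^\mu$ lies in $\mathrm{inst}(\tau_0,C)$. It therefore has a counterpart $l^\nu\in\mathrm{inst}(\tau,C)\subseteq D$, where $\nu$ is $\mu$ with some zeros changed to stars. Merging the two gives $l^\nu$, and so deletes $l^\mu$. Deleting all surplus literals in this way leaves $z\vee D$. ∎

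For a set $V$ of variables, the *projection* $C|V$ of a clause or line $C$ consists of the literals of $C$ whose variable is in $V$. Annotations are left untouched, even if they mention variables outside $V$. The prefix also stays the same.

**Lemma 2.**

*(a) If $K'\subseteq K|V$, then $\mathrm{ax}(K)|V$ is a weakening of $\mathrm{ax}(K')$.*

*(b) If $E$ is inferred by resolution on a pivot outside $V$, then $E|V$ is a weakening of $P|V$ for each of the two premises $P$.*

*(c) If $E$ is inferred by any other step, including weakening, then $E|V$ follows from the projected premises by the same rule, or equals the projected premise.*

*Proof.* Projection commutes with union and with $\mathrm{inst}$.

(a) This is immediate for LQU⁺-Res. In IRM-calc we have $\tau_{K'}\subseteq\tau_K$, so
$$\mathrm{inst}(\tau_K,\mathrm{ax}(K'))=\mathrm{inst}(\tau_K,K'_\exists)\subseteq\mathrm{ax}(K)|V.$$

(b) The pivot is erased, so the premises project to $C|V$ and $D|V$. The conclusion projects to $(C|V)\cup(D|V)$ in LQU⁺-Res, and to $\mathrm{inst}(\sigma,C|V)\cup\mathrm{inst}(\xi,D|V)$ in IRM-calc.

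(c) Reducing or merging literals outside $V$ does not change the projection. Every other step keeps its form, and erasing literals cannot violate a side condition. ∎

## 4. Proof of the theorem

Give each line $E$ of $\pi$ a gate $g_E$ as follows.

| How $E$ is obtained | $g_E$ |
|---|---|
| axiom for a clause $K$ of $A$ | the OR of the $p$-literals of $K$ ($0$ if there are none) |
| axiom for a clause of $B$ | $1$ |
| from a single premise $P$ | $g_P$ |
| resolution of $P,P'$ on a pivot in $q$ | $g_P\vee g_{P'}$ |
| resolution of $P,P'$ on any other pivot | $g_P\wedge g_{P'}$ |

Let $G$ be the circuit whose output is the gate of the last line. It is computable in polynomial time, and its size is linear in the number of symbols of $\pi$. Its only negations are negative $p$-literals of $A$. So it is monotone if $p$ occurs only positively in $A$.

Fix an assignment $a$ to $p$, and let $U_a$ be the set of unit clauses stating $p=a$. With $\Pi$ the prefix of $F$, put

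$$V_0=q,\quad \Phi_0=\Pi.\,A(a,q),\qquad\qquad V_1=p\cup r,\quad \Phi_1=\Pi.\,B(p,r)\wedge U_a.$$

Then $\Phi_0$ is equivalent to $\mathcal Qq.\,A(a,q)$. Since $p$ is existential, $\Phi_1$ is equivalent to $\mathcal Qr.\,B(a,r)$. Call $g_E(a)$ the *value* of $E$.

**Claim.** *If a line $E$ of $\pi$ has value $i$, then $\Phi_i\vdash E|V_i$.*

We use induction along $\pi$.

*Case 1: $E=\mathrm{ax}(K)$.* By Lemma 2(a), it suffices to find a clause of $\Phi_i$ contained in $K|V_i$.

- If $K$ is from $B$, then $i=1$, and we take $K$ itself.
- If $K$ is from $A$ and $i=1$, then $a$ satisfies a $p$-literal of $K$. This literal is a unit clause of $U_a$.
- If $K$ is from $A$ and $i=0$, then $a$ falsifies all $p$-literals of $K$. So $K|q$ is a clause of $A(a,q)$.

*Case 2: $E$ is a resolvent on a pivot outside $V_i$.* The output of an AND or OR gate equals one of its inputs, so some premise has value $i$. Apply the induction hypothesis to that premise, and then Lemma 2(b).

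*Case 3: any other step.* Here every premise has value $i$. This is clear if there is only one premise. For a resolution on a pivot in $V_i$, the gate is an OR with value $0$ or an AND with value $1$. Apply the induction hypothesis to all premises, and then Lemma 2(c).

This proves the claim. If $G(a)=i$, the claim for the last line gives $\Phi_i\vdash\Box$, so $\Phi_i$ is false by Lemma 1. Hence $G$ is an interpolant. ∎

## 5. Remarks

**Counting lines.** The circuit is also polynomial in the number $m$ of lines of $\pi$. Discard the lines that do not lead to $\Box$. Every $p$-variable in a remaining axiom is the pivot of some step, so the circuit has size $O(m^2)$.

**Other prefixes.** The proof never uses the order of $\Pi$. The theorem therefore holds when $q$ and $r$ are interleaved and the existential variables $p$ stand anywhere in the prefix. The refutation $\pi$ may also use weakening.

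**Strategy extraction.** Section 5 of [3] considers

$$F^b=\exists p\,\forall b\;\mathcal Qq\;\mathcal Qr.\ (A\vee b)\wedge(B\vee\neg b),$$

where $b$ is added to each clause of $A$ and $\neg b$ to each clause of $B$. It shows that a refutation of $F^b$ yields a circuit for a winning choice of $b$, and that this circuit is monotone if $p$ occurs only positively in $A$.

Our proof gives this as well. Let $\Pi$ be the prefix of $F^b$, and define $V_i$ and $\Phi_i$ as before. Since $b$ lies in neither $V_0$ nor $V_1$, both projections erase it from the clauses, and the three cases apply unchanged. So $G$ is an interpolant for $F$, which says exactly that $b=G(p)$ is a winning move.

## Appendix. Lemma 1 without assuming soundness

This appendix is not needed above. It proves Lemma 1, and hence soundness, from the definitions alone. The idea of removing the outermost variable comes from round-based strategy extraction [7, 2].

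Suppose $\Phi\vdash\Box$, and use induction on the number of variables in the prefix. If there are none, the matrix contains the empty clause. Otherwise let $v$ be the leftmost variable, let $V$ be the set of the others, and let $\Phi[c]$ be the QBF obtained by setting $v=c$. It suffices to show $\Phi[c]\vdash\Box$ for both values of $c$ if $v$ is existential, and for some $c$ if $v$ is universal. In each case we argue along the given derivation.

**Existential $v$.** Fix $c$, and let $t$ be the literal made true by $v=c$. Then $\Phi[c]\vdash E|V$ for every line $E$ that does not contain $t$. For an axiom, use Lemma 2(a). For a resolvent on $v$, one premise does not contain $t$, and we use Lemma 2(b). In any other step no premise contains $t$, and we use Lemma 2(c).

**Universal $v$, LQU⁺-Res.** Suppose that neither $\Phi[c]$ derives $\Box$. Say that $E$ has *type* $c\in\{0,1\}$ if it contains the literal falsified by $v=c$ and $\Phi[c]\vdash E|V$. Say that it has type $\bot$ if both $\Phi[0]$ and $\Phi[1]$ derive $E|V$. We show that every line has a type, which is a contradiction for $\Box$.

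- Axioms have a type. Weakening and reduction of other variables preserve types.
- Reduction of $v$ cannot occur. Its premise $P$ would have no existential literals, so $P|V$ would reduce to $\Box$ in some $\Phi[c]$.
- In a resolution on $v$, one premise has type $0$ or $\bot$, and the other has type $1$ or $\bot$. By Lemma 2(b), the conclusion has type $\bot$.
- In any other resolution $v$ cannot clash, so the premises do not have the opposite types $0$ and $1$. By Lemma 2(c), the conclusion has type $c\in\{0,1\}$ if a premise does, and type $\bot$ otherwise.

**Universal $v$, IRM-calc.** For $c\in\{0,1\}$, let the part $E_c$ consist of the literals of $E$ whose annotation maps $v$ to $c$ or $*$. Let $E_\bot$ consist of those whose annotation is undefined at $v$. In each part, erase $v$ from the annotations. Say that $E$ has type $c$ if $\Phi[c]\vdash E_c$, and type $\bot$ if both $\Phi[0]$ and $\Phi[1]$ derive $E_\bot$. It suffices to show that every line $E$ has a type.

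- The axiom $\mathrm{ax}(K)$ has type $\tau_K(v)$, or $\bot$ if this is undefined.
- A weakening or instantiation by $\tau$ preserves the type, with one exception. If $v\in\mathrm{dom}\,\tau$, type $\bot$ becomes type $\tau(v)$, where $*$ is read as $0$.
- Merging preserves the type $k$ of its premise $P$. If neither of the two merged literals contributes to $P_k$, then $P_k\subseteq E_k$. Otherwise their merge contributes to $E_k$. Weaken $P_k$ so that it contains both, with $v$ erased, and merge them.
- Let $C\vee x^{\tau\cup\xi}$ have type $k$ and $D\vee\neg x^{\tau\cup\sigma}$ have type $k'$. If the pivot does not contribute to the $k$-part of the first premise, then $C$ has type $k$, and the resolvent $E$ has a type because it is a weakening of $C$. The same applies to the second premise. If both pivots contribute, then up to symmetry either $k=k'$, or else $\xi(v)\in\{k,*\}$ and $k'=\bot$. In both cases, resolving the two parts gives a subset of $E_k$, so $E$ has type $k$. ∎
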